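\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\tikzset{
  var/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5mm,font=\small},
  cls/.style={rectangle,draw,fill=white,inner sep=0pt,minimum size=4.5mm,font=\small}
}

\title{Two blocks and one assembly lemma: A short proof of the complexity classification of \textsc{$k$-Partitioned 1-in-3-Sat}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

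\begin{abstract}
\textsc{$k$-Partitioned 1-in-3-Sat} is the satisfiability form of \textsc{$k$-Dimensional Matching} with three tuples per element. Döcker, Dorn, Van Santvliet and Willger determined its complexity for every~$k$ and every combination of planarity, linearity and 3-connectivity. We give a much shorter proof of their entire classification, with parsimonious reductions that start from unrestricted \textsc{Positive 1-in-3-Sat}. Every clause is replaced by a \emph{block} and every variable by a ring of edges, and one lemma shows that the result is 3-connected and has the same solutions. A cyclic block settles the linear case for all $k\geq 3$. A block with six variables, whose clauses are faces of an octahedron, settles the planar cases $k=3$ and $k=4$ together.
\end{abstract}

\section{Introduction}

A \textsc{Positive 1-in-3-Sat} formula is a system of equations $x+y+z=1$, called clauses, to be solved over $\{0,1\}$. If we read the clauses as elements and each variable as the set of clauses that contain it, a solution is an exact cover. Formulas with $k$ occurrences per variable thus describe instances of \textsc{Exact Cover by $k$-Sets} (\textsc{X$k$C}). If the clauses moreover fall into $k$ classes that use every variable once each, we arrive at \textsc{$k$-Partitioned 1-in-3-Sat} on one side and at \textsc{$k$-Dimensional Matching} (\textsc{$k$DM}) on the other.

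Restricted versions of these problems have a long history. Dyer and Frieze~\cite{DF86} proved that \textsc{Planar 3DM} is \textsc{NP}-complete. Moore and Robson~\cite{MR01} did the same for \textsc{Positive 1-in-3-Sat} on cubic planar graphs, and Cai and Fan~\cite{CF23} settled the counting version. Hasan, Mondal and Rahman~\cite{HMR22} obtained hardness for planar 3-connected formulas with at most four occurrences per variable, while Porschen, Schmidt, Speckenmeyer and Wotzlaw~\cite{PSSW14} studied linear formulas. The MIT Hardness Group~\cite[Corollary~3.18]{MIT26} showed that \textsc{Planar X$k$C} is \textsc{NP}-hard for $k\in\{3,4\}$ and in \textsc{P} for all other~$k$. Most recently, Döcker, Dorn, Van Santvliet and Willger~\cite{DDVW26} obtained the following classification, which Table~\ref{tab:overview} spells out.

\begin{thm}[\cite{DDVW26}]\label{thm:main}
The following holds for \textsc{$k$-Partitioned 1-in-3-Sat}.
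\begin{enumerate}
\item[(a)] For $k\leq 2$, every instance has a solution.
\item[(b)] For $k\geq 3$, the problem is \textsc{NP}-complete on linear 3-connected instances.
\item[(c)] For $k\in\{3,4\}$, the problem is \textsc{NP}-complete on planar 3-connected instances.
\item[(d)] For $k\geq 3$, no instance is both planar and linear. For $k\geq 6$, no instance is planar.
\item[(e)] For $k=5$, no planar instance has a solution.
\end{enumerate}
In (b) and (c), there are parsimonious reductions from \textsc{Positive 1-in-3-Sat}, and the counting variants are \#\textsc{P}-complete.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
Restriction & $k\in\{3,4\}$ & $k=5$ & $k\geq 6$\\
\midrule
none, or linear & hard & hard & hard\\
planar & hard & only no-instances & no instances\\
planar and linear & no instances & no instances & no instances\\
\bottomrule
\end{tabular}
\caption{The classification for $k\geq3$. Every entry holds with and without 3-connectivity.}\label{tab:overview}
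\end{table}

The proof in~\cite{DDVW26}, the only one we know of, adds the properties one after another. It first establishes the 3-partition and must then carry it through all later steps. This takes two crossover gadgets, a grid construction for 3-connectivity, separate linearity gadgets for $k=3$ and $k=4$, and an induction from $k$ to $k+2$. The planar case $k=4$ takes two further reductions. It rests on gadgets with 54 and 78 variables that were found by computer search and are verified by computer-generated derivations.

In this paper, we prove Theorem~\ref{thm:main} by creating the partition and 3-connectivity together, at the end of the reduction, with one lemma that serves all hard cases. All preparations therefore take place in ordinary formulas, where occurrences need not be counted. In the planar case, we represent the variables by disjoint closed curves. A clause then only has to join three curves that run side by side, and for this an octahedron suffices. Each gadget is verified in a few lines. The only hardness results we use are those from which~\cite{DDVW26} starts as well. We do not revisit the algorithmic results that accompany the classification in~\cite{DDVW26}.

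Several ingredients are borrowed. Forcing copies of a variable to agree by a cycle of implications is the device of Tovey~\cite{Tov84}. The $F$-wheel is due to Hunt, Marathe, Radhakrishnan and Stearns~\cite{HMRS98}, and its name to~\cite{DDVW26}. For $k=3$, our planar block is the \emph{triangle} of Moore and Robson~\cite{MR01} together with the clause it simulates, and for $k=4$ its graph is the familiar planar double cover of $K_{3,4}$ (see Hlin\v{e}n\'y~\cite{Hli10} on planar covers). Our contribution there is the way the block is cut open and wired. The linear block is a standard cyclic design. Crossings are removed in the manner of Lichtenstein~\cite{Lic82}, using the encoding of two bits from~\cite[Lemma~4.1]{DDVW26}. Parts (d) and (e) follow the counting arguments of~\cite{DDVW26}, which we merely condense.

Section~\ref{sec:assembly} contains the assembly lemma. We apply it to linear instances in Section~\ref{sec:linear} and to planar instances in Section~\ref{sec:planar}. Section~\ref{sec:euler} treats the remaining planar cases, and Section~\ref{sec:matching} restates the results for matchings and exact covers.

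\section{Preliminaries}

A \emph{formula} consists of variables and of clauses, each containing three distinct variables. A \emph{solution} assigns $0$ or $1$ to every variable so that every clause has sum~$1$. We use the same letter for a variable and its value. We identify a formula with its bipartite incidence graph, and in this sense call it planar or $r$-connected. It is \emph{linear} if any two clauses have at most one variable in common, that is, if there is no 4-cycle. It is \emph{$k$-partitioned} if its clauses are divided into $k$ \emph{classes} and each variable lies in exactly one clause of each class.

\begin{center}
\begin{tabularx}{\columnwidth}{@{}lX@{}}
\toprule
\multicolumn{2}{@{}c@{}}{\textsc{$k$-Partitioned 1-in-3-Sat}}\\
\midrule
\bfseries Input: & A connected $k$-partitioned formula, given with its classes, in which no two vertices have the same neighborhood.\\
\bfseries Question: & Does the formula have a solution?\\
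\bottomrule
\end{tabularx}
\end{center}

The condition on neighborhoods expresses two conventions of~\cite{DDVW26}: no clause is repeated, and no two variables share all their clauses. It will hold automatically for the formulas we construct.

\begin{obs}\label{obs:instance}
Let $k\geq 3$. A 3-connected $k$-partitioned formula that is linear or planar is an instance of \textsc{$k$-Partitioned 1-in-3-Sat}.
\end{obs}
\begin{proof}
Suppose that $u\neq v$ have the same neighborhood~$N$. All degrees are at least three, so there is a 4-cycle, and the formula is not linear. Moreover, a vertex of $N$ has a neighbor $w\notin N\cup\{u,v\}$. By Menger's theorem, there are three paths from $w$ to $N$ that share only $w$ and meet $N$ only in their last vertices. They avoid $u$ and $v$, and together with $u$ and $v$ they form a subdivision of $K_{3,3}$. So the formula is not planar either.
\end{proof}

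\textsc{Positive 1-in-3-Sat} asks whether an arbitrary formula has a solution. It is \textsc{NP}-complete~\cite{Sch78}, and counting the solutions is \#\textsc{P}-complete~\cite{CH96,HMRS98}. All our reductions run in polynomial time and are \emph{parsimonious}: they come with a bijection between the solution sets, which is itself computable in polynomial time. Membership in \textsc{NP} and \#\textsc{P} is clear throughout.

We use two standard facts on connectivity. The operation in the second is one of those of Barnette and Grünbaum~\cite{BG69}; see also Schmidt~\cite{Sch10}.
\begin{enumerate}
\item[(C1)] Adding a vertex with at least $r$ neighbors preserves $r$-connectivity. Subdividing an edge preserves 2-connectivity.
\item[(C2)] Subdividing two distinct edges and joining the two new vertices preserves 3-connectivity. By applying this twice, so does subdividing three distinct edges and joining the three new vertices to a further new vertex.
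\end{enumerate}

Part (a) of Theorem~\ref{thm:main} is immediate. For $k=1$, the clauses are disjoint. For $k=2$, the variables are the edges of a cubic bipartite multigraph on the clauses. By K\H{o}nig's theorem it has a perfect matching, and this is a solution. From now on, $k\geq3$.

\section{Reductions under Connectivity Constraints}\label{sec:assembly}

This section describes the step that all our hardness proofs have in common.

\subsection{Gadgets}

\paragraph{$F$-wheel} The $F$-wheel has the clauses $\{t,f_2,f_3\}$, $\{t,f_1,f_3\}$ and $\{t,f_1,f_2\}$. Since $t=0$ would give $2(f_1+f_2+f_3)=3$, its only solution is $t=1$, $f_1=f_2=f_3=0$. Its graph is a hexagon through $f_1,f_2,f_3$ with $t$ in the center, so it is planar and 2-connected.

\paragraph{Block} A \emph{block} is a $k$-partitioned formula $B$ with three pairwise disjoint edges $xc_x$, $yc_y$, $zc_z$, called \emph{ports}, that has the following properties. Here $x,y,z$ are the \emph{port variables} and $c_x,c_y,c_z$ the \emph{port clauses}.
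\begin{enumerate}
\item[(B1)] $B$ is 3-connected, and deleting the three port edges leaves a 2-connected graph.
\item[(B2)] Restriction to $x,y,z$ is a bijection from the solutions of $B$ to those of $x+y+z=1$.
\item[(B3)] Replace $x$ in $c_x$, $y$ in $c_y$ and $z$ in $c_z$ by new variables $x^-$, $y^-$ and $z^-$. Then every solution of this \emph{opened block} satisfies $x^-\geq x$, $y^-\geq y$ and $z^-\geq z$.
\end{enumerate}
The \emph{class} of a port is the class of its clause.

\subsection{Parsimonious Reductions}

\begin{lem}\label{lem:2con}
\textsc{Positive 1-in-3-Sat} reduces parsimoniously to its restriction to 2-connected formulas.
\end{lem}
\begin{proof}
Add one $F$-wheel. For every old variable $x$, add a new variable $\bar x$ and the clauses $\{x,\bar x,f_1\}$ and $\{x,\bar x,f_2\}$, which only say that $\bar x=1-x$. The new graph arises from the $F$-wheel by adding, for every $x$, a path from $f_1$ through $\bar x$ to $f_2$, then the old variables with two neighbors each, and finally the old clauses. It is 2-connected by~(C1).
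\end{proof}

Let $\Phi$ be a connected formula. An \emph{assembly} of $\Phi$ is obtained as follows.
\begin{enumerate}
\item For every clause $c$ of $\Phi$, take a separate block $B_c$ and match its three ports with the three variables of~$c$. We require that all ports matched with the same variable have the same class.
\item For every variable $v$ of $\Phi$, arrange the ports matched with $v$ in a cyclic order $v_1c_1,\dots,v_dc_d$. Replace these edges by $v_1c_2,\,v_2c_3,\,\dots,\,v_dc_1$. (For $d=1$, nothing changes.)
\end{enumerate}
We call the edges inserted in the second step \emph{links}, and the links for $v$ the \emph{ring} of~$v$. Since the ports are pairwise disjoint, so are the links.

A formula is \emph{well-linked} if it is connected and no variable is a cut vertex. In that case, whenever its clauses are split into two nonempty sets, at least two variables occur in both sets.

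\begin{lem}[Assembly lemma]\label{lem:assembly}
Every assembly $G$ of a well-linked formula $\Phi$ is $k$-partitioned and 3-connected. Giving each port variable the value of the variable matched with it defines a bijection from the solutions of $\Phi$ to those of~$G$.
\end{lem}
\begin{proof}
Every port variable trades a clause for one of the same class, so $G$ is $k$-partitioned.

Consider a solution of~$G$. By (B3), we have $v_1\geq v_2\geq\dots\geq v_d\geq v_1$ along every ring. Hence these values are equal, and the assignment solves every block with its ports restored. By (B2), the common values form a solution of $\Phi$ and determine all other values. Conversely, by (B2), a solution of $\Phi$ extends to all blocks, and the extension solves $G$ because $v_1=\dots=v_d$.

Now let $S$ be a set of at most two vertices. We claim that, for each $c$, the vertices of $B_c\setminus S$ lie in a single component of $G\setminus S$. If $B_c$ contains at most one vertex of $S$, this holds because $B_c$ without its ports is 2-connected. Otherwise, $S$ misses all other blocks. The two ends of a port of $B_c$ are then joined by a path that follows its ring and has all inner vertices in other blocks. The claim follows since $B_c\setminus S$, with its ports, is connected.

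If $G\setminus S$ were disconnected, the claim would let us split the blocks into two nonempty families with no edge of $G\setminus S$ between them. As $\Phi$ is well-linked, two rings visit both families, and each of them passes between the families at least twice. This gives four disjoint links between the families. At most two of them meet $S$, a contradiction.
\end{proof}

\section{Hardness under Linearity Constraints}\label{sec:linear}

\subsection{Gadgets}

\paragraph{Cyclic block} Let $p=2k+1\geq7$. The cyclic block has variables $x_i,y_i,z_i$ for $i\in\mathbb{Z}_p$. Its $k$ classes are indexed by $s\in\{-1,0,\dots,k-2\}$, and class $s$ consists of the clauses
\[
c_{s,i}=\{x_{i-s},\,y_i,\,z_{i+s}\},\qquad i\in\mathbb{Z}_p .
\]
The ports are $x_0c_{0,0}$, $y_2c_{0,2}$ and $z_4c_{0,4}$. All three have class~$0$.

\begin{lem}\label{lem:cyclic}
The cyclic block is linear and satisfies (B1)--(B3).
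\end{lem}
\begin{proof}
As $p$ is odd, any two variables of $c_{s,i}$ determine $s$ and~$i$. This is linearity.

For (B1), consider first only the classes $1$ and $-1$. Since $4$ is invertible modulo $p$, the paths $x_i,\,c_{1,i+1},\,z_{i+2},\,c_{-1,i+3},\,x_{i+4}$ combine into a single cycle of length $4p$. The index grows by one in each step, so the two neighbors $c_{1,i}$ and $c_{-1,i}$ of $y_i$ are opposite on this cycle. We thus have a Möbius ladder, that is, a cycle of length $2p$ with its $p$ diameters, in which every edge is subdivided by one variable. The ladder arises from $K_4$ by (C2), so it is 3-connected. Subdividing its edges and adding the clauses of class $0$ amounts to $p$ further uses of (C2), and the other classes are added by (C1). Without the ports, we have the subdivided ladder together with vertices that have at least two neighbors in it. This graph is 2-connected by~(C1).

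For (B2) and (B3), take an assignment that satisfies all clauses other than the port clauses. We show that $x_i$, $y_i$ and $z_i$ do not depend on~$i$. Comparing $c_{1,i}$ with $c_{-1,i}$ gives $x_{i-1}-z_{i-1}=x_{i+1}-z_{i+1}$. Since $p$ is odd, $x_i-z_i$ is a constant~$\gamma$. If $\gamma=\pm1$, this determines all $x_i$ and~$z_i$. If $\gamma=0$, then for $i\notin\{0,2,4\}$ the clause $c_{0,i}$ reads $2x_i+y_i=1$. So $x_i=0$ and $y_i=1$, and $c_{1,i}$ gives $x_{i-1}=0$. Hence all $x_i$ and all $z_i$ vanish. In both cases, $y_i=1-x_{i-1}-z_{i+1}$ is constant too. The three constants add up to~$1$, and each such choice solves the block, which proves (B2). In the opened block, the port clauses now force equality in~(B3).
\end{proof}

\subsection{Parsimonious Reduction for $k\geq3$ Classes}

\begin{thm}\label{thm:linear}
For every $k\geq3$, \textsc{Positive 1-in-3-Sat} reduces parsimoniously to \textsc{Linear 3-Connected $k$-Partitioned 1-in-3-Sat}.
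\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:2con} and form any assembly with cyclic blocks. By Lemma~\ref{lem:assembly} and Observation~\ref{obs:instance}, only linearity remains to be checked. Two clauses that intersect have different classes, so one of them is not a port clause and has all its variables in its own block. It shares at most one variable with another clause of that block, by Lemma~\ref{lem:cyclic}. It also shares at most one with a clause of a different block, since every clause is incident with at most one link.
\end{proof}

This proves part (b) of Theorem~\ref{thm:main}.

\section{Hardness under Planarity Constraints}\label{sec:planar}

Throughout this section, $k\in\{3,4\}$.

\subsection{Gadgets}

\paragraph{Octahedral block} Take an octahedron with pairs of opposite vertices $x,x'$ and $y,y'$ and $z,z'$. Its vertices are the variables, and each class is a pair of opposite faces:
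\[
\begin{array}{lrl}
\text{class }\lambda\colon & c_x=\{x,y,z'\}, & \{x',y',z\},\\
\text{class }\mu\colon & c_y=\{x,y,z\}, & \{x',y',z'\},\\
\text{class }\nu\colon & c_z=\{x',y,z\}, & \{x,y',z'\},\\
\text{class }\zeta\text{ (only if $k=4$)}\colon & \{x,y',z\}, & \{x',y,z'\}.
\end{array}
\]
The ports are $xc_x$, $yc_y$ and $zc_z$. Their classes $\lambda,\mu,\nu$ may be any three distinct members of $\{1,\dots,k\}$. Figure~\ref{fig:block} shows the block with its ports cut.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth]
\node[var] (x) at (0,1.1) {$x$};
\node[cls] (cy) at (0,0) {$\mu$};
\node[var] (z) at (0,-1.1) {$z$};
\node[cls] (n) at (2.2,1.1) {$\nu$};
\node[var] (yy) at (2.2,0) {$y'$};
\node[cls] (l) at (2.2,-1.1) {$\lambda$};
\node[var] (zz) at (3.5,1.1) {$z'$};
\node[cls] (m) at (3.5,0) {$\mu$};
\node[var] (xx) at (3.5,-1.1) {$x'$};
\node[cls] (cx) at (5.7,1.1) {$\lambda$};
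\node[var] (y) at (5.7,0) {$y$};
\node[cls] (cz) at (5.7,-1.1) {$\nu$};
\node[cls] (k1) at (1.1,0) {$\zeta$};
\node[cls] (k2) at (4.6,0) {$\zeta$};
\draw (x)--(cy)--(z)--(l)--(yy)--(n)--(x);
\draw (cx)--(y)--(cz)--(xx)--(m)--(zz)--(cx);
\draw (n)--(zz) (yy)--(m) (l)--(xx);
\draw[dashed] (k1)--(x) (k1)--(z) (k1)--(yy) (k2)--(zz) (k2)--(xx) (k2)--(y);
\draw[->,thick] (x)--(-1.3,1.1);
\draw[<-,thick] (cy)--(-1.3,0) node[left] {$y^-$};
\draw[->,thick] (z)--(-1.3,-1.1);
\draw[<-,thick] (cx)--(7,1.1) node[right] {$x^-$};
\draw[->,thick] (y)--(7,0);
\draw[<-,thick] (cz)--(7,-1.1) node[right] {$z^-$};
\end{tikzpicture}
\caption{The opened octahedral block. Circles are variables, and squares are clauses labeled by their class. The block is recovered by joining the two arrows in each row. For $k=3$, the class $\zeta$ is omitted.}\label{fig:block}
\end{figure}

\begin{lem}\label{lem:octa}
The octahedral block satisfies (B1)--(B3).
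\end{lem}
\begin{proof}
For $k=3$, the graph is the hexagonal prism, which is 3-connected. Deleting the ports leaves two hexagons joined by three disjoint edges, a 2-connected graph. The class $\zeta$ is added by (C1). This proves~(B1).

The clauses $\{x',y',z\}$, $\{x',y',z'\}$ and $\{x,y',z'\}$ are not port clauses, and they force $x'=x$ and $z'=z$. In the block, $c_y$ then gives $y'=y$, and every clause reads $x+y+z=1$. This proves (B2). In the opened block, the port clauses read
\[
x^-+y+z\;=\;x+y^-+z\;=\;x+y+z^-\;=\;1 .
\]
So at most one of $x,y,z$ equals $1$, and $x^--x=y^--y=z^--z=1-(x+y+z)\geq0$.
\end{proof}

The next two gadgets prepare the input formula. They need not be $k$-partitioned.

\paragraph{Crossover gadget} A \emph{square} $Q(u,w,u',w')$ consists of a new variable $h$ and the clauses $\{h,u,w\}$, $\{h,w,u'\}$, $\{h,u',w'\}$, $\{h,w',u\}$. They hold exactly if $u'=u$, $w'=w$ and $h=1-u-w$, which requires $u+w\leq1$. The crossover gadget (Figure~\ref{fig:prepare}, left) consists of
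\begin{gather*}
Q(a_0,b_0,a_1,b_1),\qquad Q(a_1,d_0,a_2,d_1),\qquad Q(b_1,d_1,b_2,d_2),\\
\{x,a_0,b_0\},\qquad \{y,b_0,d_0\},\qquad \{x',a_2,b_2\},\qquad \{y',b_2,d_2\}.
\end{gather*}
It is planar, with $x,y,x',y'$ in this order on the outer face.

\paragraph{Nesting gadget} The nesting gadget for a clause $\{x,y,z\}$ has new variables $a,b,d,e$ and the clauses
\[
\{y,x,a\},\qquad \{z,x,b\},\qquad \{y,z,d\},\qquad \{a,b,e\}.
\]

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \nm/\px/\py in {a0/-1.21/1.51, b0/-1.91/0.30, a1/-0.70/-0.40, b1/0/0.81, d1/0.70/-0.40, d0/-0.70/-1.80, a2/0.70/-1.80, b2/1.91/0.30, d2/1.21/1.51, h1/-0.96/0.55, h2/0/-1.10, h3/0.96/0.55, x/-2.43/1.40, y/-2.26/-1.30, xx/2.26/-1.30, yy/2.43/1.40}
  {\coordinate (\nm) at (\px,\py);}
\foreach \pa/\pb/\pc in {h1/a0/b0, h1/b0/a1, h1/a1/b1, h1/b1/a0, h2/a1/d0, h2/d0/a2, h2/a2/d1, h2/d1/a1, h3/b1/d1, h3/d1/b2, h3/b2/d2, h3/d2/b1, x/a0/b0, y/b0/d0, xx/a2/b2, yy/b2/d2}
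  {\filldraw[fill=black!12] (\pa)--(\pb)--(\pc)--cycle;}
\foreach \nm/\lb in {a0/a_0, a1/a_1, a2/a_2, b0/b_0, b1/b_1, b2/b_2, d0/d_0, d1/d_1, d2/d_2, x/x, y/y, xx/x', yy/y'}
  {\node[var] at (\nm) {$\lb$};}
\foreach \nm in {h1,h2,h3} {\node[var,minimum size=2.5mm] at (\nm) {};}
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=0.9]
\draw[rounded corners=8pt] (-2.4,2.9)--(-2.4,0.5)--(2.4,0.5)--(2.4,2.9);
\draw[rounded corners=8pt] (-2.4,-1.9)--(-2.4,-0.15)--(-0.35,-0.15)--(-0.35,-1.9);
\draw[rounded corners=8pt] (2.4,-1.9)--(2.4,-0.15)--(0.35,-0.15)--(0.35,-1.9);
\draw (-1.2,1.9) circle (0.42);
\draw (1.2,1.8) circle (0.85);
\draw (1.15,1.9) circle (0.38);
\draw (1.4,-1.2) circle (0.42);
\draw[line width=2pt] (-1.2,-0.33)--(-1.2,1.64);
\draw[line width=2pt] (1.2,-0.33)--(1.2,1.12);
\draw[line width=2pt] (-0.53,-1.2)--(1.14,-1.2);
\draw[line width=2pt] (-0.94,1.9)--(0.93,1.9);
\node at (-2.65,1.7) {$x$};
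\node at (-2.65,-1.1) {$y$};
\node at (2.65,-1.1) {$z$};
\node at (-1.25,1.95) {$a$};
\node at (1.75,1.55) {$b$};
\node at (1.2,1.9) {$e$};
\node at (1.45,-1.2) {$d$};
\end{tikzpicture}
\caption{Left: the crossover gadget, with each clause drawn as a shaded triangle. Right: the nesting gadget, with variables drawn as curves and clauses as thick bars.}\label{fig:prepare}
\end{figure}

\begin{lem}\label{lem:gadgets}
\begin{enumerate}
\item[(i)] Each assignment of $x,y$ extends to exactly one solution of the crossover gadget, and this solution has $x'=x$ and $y'=y$.
\item[(ii)] An assignment of $x,y,z$ extends to a solution of the nesting gadget if and only if $x+y+z=1$, and the extension is unique.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The squares say that all $a_i$ have one value $a$, all $b_i$ one value $b$ and all $d_i$ one value $d$, and that at most one of $a,b,d$ is~$1$. The other clauses say that $x=x'=1-a-b$ and $y=y'=1-b-d$. The four choices $abd=000,100,010,001$ give $xy=11,01,00,10$.

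(ii) The first three clauses say that at most one of $x,y,z$ is $1$, and they determine $a,b,d$. The last one gives $e=2x+y+z-1$, which excludes precisely the case $x=y=z=0$.
\end{proof}

\subsection{Parsimonious Reduction for Three and Four Classes}

We first make the formula planar and color its variables. The colors will be the classes of the ports.

\begin{lem}\label{lem:planarize}
\textsc{Positive 1-in-3-Sat} reduces parsimoniously to its restriction to planar 2-connected formulas.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:2con} and draw the graph with straight edges in general position. We remove the polynomially many crossings one at a time. Where edges $xc$ and $yc'$ of the current graph $H$ cross, insert a crossover gadget, and replace $x$ by $x'$ in $c$ and $y$ by $y'$ in~$c'$. This is parsimonious by Lemma~\ref{lem:gadgets}(i).

To see that 2-connectivity is kept, let $K$ be the gadget without $x,y,x',y'$. It consists of three 2-connected squares glued in a cycle and four vertices of degree two, so it is 2-connected. Apart from the subdivision vertices $x'$ and $y'$, the new graph is $H$ without the two crossing edges, with $x,y,c,c'$ joined to four distinct vertices of~$K$. If we delete a vertex of $H$, then $K$ stays attached and provides a detour for each crossing edge whose ends survive. If we delete a vertex of $K$, the rest of $K$ provides a detour for at least one of the two edges, and $H$ without the other edge is connected.
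\end{proof}

A formula is \emph{$k$-colored} if its variables have colors in $\{1,\dots,k\}$ and no clause contains a color twice. A 3-colored formula is always solvable, by setting one color to~$1$. For $k=3$, we therefore also prescribe some zeros.

\begin{lem}\label{lem:color}
From a planar 2-connected formula $\Phi$, one can compute a planar, well-linked, $k$-colored formula $\Phi'$ and a set $Z$ of its variables such that the solutions of $\Phi$ correspond bijectively to the solutions of $\Phi'$ that vanish on~$Z$. For $k=4$, the set $Z$ is empty.
\end{lem}
\begin{proof}
Give all variables of $\Phi$ color~$1$, and number the occurrences in each clause $1,2,3$. Replace each occurrence $x$ with number $j\in\{2,3\}$ by a new variable $x'$ of color~$j$. For each such occurrence, add the clauses
\[
\{x,u,f_1\}\quad\text{and}\quad\{x',u,f_2\},
\]
where $u,f_1,f_2$ are new variables of colors $5-j$, $j$ and $1$, respectively. If $f_1=f_2=0$, these clauses say that $u=1-x$ and $x'=x$. In the graph, we have subdivided edges and attached pendant variables to clauses, so the formula is planar and well-linked.

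For $k=3$, let $Z$ consist of all variables $f_1,f_2$. For $k=4$, draw each pair $f_1,f_2$ on the same side of its subdivided edge and complete it to an $F$-wheel, with $f_3$ of color $5-j$ and $t$ of color~$4$. This forces $f_1=f_2=0$ and keeps the graph planar. It stays well-linked because each $F$-wheel is 2-connected and attached at two vertices.
\end{proof}

Next we arrange for the variables of each clause to run side by side, as the rows of Figure~\ref{fig:block} do. A \emph{curve diagram} of a formula consists of pairwise disjoint simple closed curves in the plane, one for each variable, and pairwise disjoint simple arcs, called \emph{bars}, one for each clause. The bar of a clause crosses the curves of its three variables once each and meets no other curve.

\begin{lem}\label{lem:curves}
Replace every clause of a planar, well-linked, $k$-colored formula by a nesting gadget. The resulting formula is well-linked, inherits a $k$-coloring, and has a curve diagram.
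\end{lem}
\begin{proof}
Give $a$ the color of $z$, give $b$ the color of $y$, and give $d$ and $e$ the color of~$x$. Without its pendant variables $d$ and $e$, the gadget is a hexagon through $x,y,z$ with an additional path through $a$ and $b$ between two of its clauses. Hence the gadget stays connected when any one variable is deleted, and the formula stays well-linked.

Take a plane drawing of the given formula. Surround each variable and its edges, shortened slightly at the clause ends, by a thin closed curve. These curves are disjoint, and three of them approach each clause vertex. There, add four small curves and four bars as in Figure~\ref{fig:prepare} (right) or in its mirror image.
\end{proof}

\begin{lem}\label{lem:draw}
A connected $k$-colored formula with a curve diagram has a planar assembly with octahedral blocks.
\end{lem}
\begin{proof}
Shade the points that are enclosed by an odd number of curves, and orient every curve so that its shaded side is on the left. Along a bar, the shading changes at each crossing. Hence the middle curve crosses the bar in one direction and the two outer curves cross it in the other.

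Replace a thin rectangle around each bar by Figure~\ref{fig:block} or its mirror image, so that the arrows agree with the directions of the three curves. Let $\lambda,\mu,\nu$ be the colors of these curves, and for $k=4$ let $\zeta$ be the remaining color. Then all ports on a curve have the same class. Each remaining arc of a curve leads from a port variable to the port clause in the next block on that curve. These arcs are the links of an assembly, and the drawing has no crossings.
\end{proof}

\begin{thm}\label{thm:planar}
For $k\in\{3,4\}$, \textsc{Positive 1-in-3-Sat} reduces parsimoniously to \textsc{Planar 3-Connected $k$-Partitioned 1-in-3-Sat}.
\end{thm}
\begin{proof}
Apply Lemmas~\ref{lem:planarize}--\ref{lem:draw} in turn. These are local replacements in a drawing and take polynomial time. By Lemmas~\ref{lem:gadgets}(ii) and~\ref{lem:assembly}, we obtain a planar, 3-connected, $k$-partitioned formula whose solutions correspond to those of the formula $\Phi'$ from Lemma~\ref{lem:color}. For $k=4$, we are done by Observation~\ref{obs:instance}.

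For $k=3$, it remains to force the variables of $Z$ to be~$0$. For each of them, choose one of its port variables~$v$ and replace $v$ by a new $F$-wheel as follows. For $i=1,2,3$, put $f_i$ in place of $v$ in its clause of class $i$, and assign class $i$ to the clause of the wheel that omits~$f_i$. The formula remains planar and 3-partitioned, and exactly the solutions with $v=0$ survive, each with a unique extension. It also remains 3-connected. Indeed, (C2) applied to two edges at $v$ turns $v$ into a triangle, and (C2) applied to the three sides of this triangle produces the $F$-wheel. Observation~\ref{obs:instance} again completes the proof.
\end{proof}

This proves part (c) of Theorem~\ref{thm:main}.

\section{\textsc{Planar $k$-Partitioned 1-in-3-Sat} in the Remaining Cases}\label{sec:euler}

Fix a plane drawing of an instance with $n$ variables, where $k\geq 3$. It has $kn/3$ clauses and $kn$ edges, and hence $2-n+2kn/3$ faces by Euler's formula. The boundary walk of a face $f$ has even length $2\ell_f\geq4$, and it is a 4-cycle if $\ell_f=2$. Since $\sum_f\ell_f=kn$, we get
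\begin{equation}\label{eq:euler}
\sum_f(\ell_f-2)=\frac{(6-k)n}{3}-4
\qquad\text{and}\qquad
\sum_f(\ell_f-3)=(3-k)n-6 .
\end{equation}

\begin{obs}\label{obs:none}
A planar instance with $k\geq3$ has $k\leq5$ and is not linear.
\end{obs}
\begin{proof}
The first sum in~\eqref{eq:euler} is nonnegative, so $k\leq 5$. The second is negative, so some face is bounded by a 4-cycle.
\end{proof}

The parity idea in the next proof is that of~\cite[Theorem~7.8]{DDVW26}.

\begin{pro}\label{pro:five}
No planar instance with $k=5$ has a solution.
\end{pro}
\begin{proof}
Suppose there is a solution. It sets $2n/3$ variables to~$0$. A \emph{corner} is a visit of a boundary walk to a variable, and its two \emph{flanks} are the previous and the next variable on the walk. A corner is \emph{mixed} if its flanks have different values.

Let $w$ be a variable of value~$0$. Counted with multiplicity, the ten flanks of the five corners at $w$ are the other variables of the five clauses containing~$w$. Exactly five of them have value $1$, and five is odd, so some corner at $w$ is mixed. Hence there are at least $2n/3$ mixed corners.

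If $\ell_f=2$, both flanks of a corner of $f$ are the same variable, so no corner of $f$ is mixed. If $\ell_f\geq3$ and $f$ has a mixed corner, then it also has a corner at a variable of value $1$, and both flanks of that corner have value~$0$. So $f$ has at most $\ell_f-1\leq2(\ell_f-2)$ mixed corners. By~\eqref{eq:euler}, there are at most $2n/3-8$ mixed corners in total, a contradiction.
\end{proof}

These are parts (d) and (e), and the proof of Theorem~\ref{thm:main} is complete.

\section{Consequences for \textsc{$k$-Dimensional Matching} and \textsc{Exact Cover by $k$-Sets}}\label{sec:matching}

Given an instance of \textsc{$k$-Partitioned 1-in-3-Sat}, take its $k$ classes as ground sets and turn each variable into the $k$-tuple of its clauses. Distinct variables give distinct tuples, and every element lies in three tuples. The incidence graph is unchanged, and the solutions become the perfect matchings. Reading the tuples as sets, they become the exact covers. Theorems~\ref{thm:linear} and~\ref{thm:planar} therefore give the hardness results of~\cite[Section~8]{DDVW26}.

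\begin{cor}
Restrict \textsc{$k$DM} and \textsc{X$k$C} to instances with a 3-connected incidence graph and exactly three tuples or sets per element. Both problems are \textsc{NP}-complete, with \#\textsc{P}-complete counting variants, on linear instances for every $k\geq3$ and on planar instances for $k\in\{3,4\}$.
\end{cor}

\section{Conclusion}

We derived all hard cases of the classification from one assembly lemma and two blocks. The planar block can be small for two reasons. It only has to enforce inequalities, because the rings turn them into equalities. It also does not have to offer its three ports on a common face, because the curve diagram brings the variables to it side by side. Döcker, Dorn, Van Santvliet and Willger~\cite{DDVW26} ask about the complexity of cubic 3-connected instances of larger girth. We have not addressed this question, but Lemma~\ref{lem:assembly} suggests approaching it by looking for blocks of large girth.

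\section*{AI use disclosure}
The proofs and the text of this paper were produced by a language model (Claude). No gadget was found or checked by running a program.

\end{document}
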